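\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\zb}{\bar z}
\newcommand{\Zb}{\bar Z}
\newcommand{\mb}{\bar m}
\newcommand{\cb}{\bar c}
\newcommand{\chib}{\bar\chi}
\newcommand{\Fb}{\bar F}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\kin}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\Res}{Res}

\title{A double copy for asymptotic symmetries\\ beyond the self-dual sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a double copy for asymptotic symmetries that makes no self-duality assumption. The color bracket of Yang-Mills (YM) theory is replaced by the full YM cubic vertex, which defines a Lie algebra on the fields that occur at null infinity. This one rule takes the $S$-algebra transformations of both gluon helicities to the $w_{1+\infty}$ transformations of both graviton helicities, the dilaton and the axion. It holds for every spin and to all orders in the fields, and it maps charges to charges. The two lowest spins give all supertranslations and superrotations.

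We also take to null infinity the entire ladder of self-dual symmetries considered by Campiglia and Nagy. A symmetry at level $N$ admits a finite limit exactly when its spin is at most $N-1$, and each such limit is covered by our map.
\end{abstract}

\section{Introduction}

The double copy (DC) produces gravitational quantities from gauge theory ones by trading color factors for kinematic factors with the same algebraic properties \cite{BCJ}. The trade is easiest to make in the self-dual sector, where Monteiro and O'Connell identified the kinematic algebra with area-preserving diffeomorphisms \cite{MO}.

Campiglia and Nagy applied this to symmetries \cite{CN}. They related two infinite ladders of self-dual symmetries in the bulk, and followed the first two levels to null infinity. There they obtained single copies for the supertranslations $f(z)+\zb g(z)$ and the holomorphic superrotations, acting on data of one helicity. They left two problems open: to find the higher levels at null infinity, and to remove the self-duality condition.

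The DC of asymptotic symmetries has since advanced in several directions. Nagy and Peraza extended the self-dual map to finite residual transformations and to parameters growing with any power of $r$ \cite{NP}. Strict kinematic algebras for self-dual YM near null infinity were found in \cite{DNP}. Without self-duality, supertranslations were derived from the convolution DC of free fields \cite{FFHR}, with superrotations left as a question; see \cite{Manzoni} for $p$-forms, and \cite{AK} for a DC of the radiative data themselves.

Meanwhile, the symmetries of each theory have been enlarged to the $S$-algebra and $w_{1+\infty}$ \cite{GHPS,Strominger}, whose structure constants obey the self-dual color-kinematics duality \cite{Monteiro}. Both towers act non-linearly on the full radiative phase space \cite{FPR,CF,Cresto,KMRY,KMRS}. Their relation to the recursion operators of the self-dual equations is discussed in \cite{KMRS,Miller,KMR}. To our knowledge, no DC between these non-linear actions on both helicities has been given.

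In this paper we address both problems of \cite{CN}. Our main result, Theorem~\ref{thm:dc}, is a DC between the two towers, valid for arbitrary radiative data, every spin and all orders in the fields. Theorem~\ref{thm:ladder} determines which members of the self-dual ladders reach null infinity, and identifies their limits inside these towers.

The map works as follows. We replace the color index of the gluon by a Lorentz index and a dependence on an auxiliary point of Minkowski space. We replace the color bracket by the complete YM cubic vertex. This bracket violates the Jacobi identity in general. However, the symmetries of one chirality involve a single ray of null infinity and its derivatives along $z$, so all momenta lie in one totally null plane. For such momenta the Jacobi identity holds modulo gauge transformations, whatever the helicities. A gravitational symmetry of spin $s$ then turns out to be a sum of YM symmetries of spins $0,\dots,s$. The numerical factor that had to be added to the rules of \cite{CN} is not needed.

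Two ingredients are borrowed. The bracket is the C-bracket of double field theory, which reduces to the Courant bracket under the strong constraint \cite{Courant,HZ}; its relation to the YM vertex is discussed in \cite{FK,BDH}. Viewing gravity as a translation-invariant reduction of a gauge theory of vector fields goes back, in the self-dual case, to Mason and Newman \cite{MN}.

Section~\ref{sec:fields} introduces the symmetries of the radiative data. Section~\ref{sec:ladder} treats the self-dual ladders. The kinematic algebra is built in section~\ref{sec:kin} and the DC in section~\ref{sec:dc}; these two sections do not rely on section~\ref{sec:ladder}. Section~\ref{sec:disc} discusses the scope of the results, and the charges are checked in an appendix.

\section{Radiative fields and their symmetries}\label{sec:fields}

We use light-cone coordinates $X^\mu=(U,V,Z,\Zb)$ with $ds^2=-2\,dU dV+2\,dZ d\Zb$. Bondi coordinates are defined by $X^\mu=r\,n^\mu+u\,\ell^\mu$, where
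\be
n=(z\zb,1,z,\zb),\quad m=(\zb,0,1,0),\quad \mb=(z,0,0,1),\quad \ell=(1,0,0,0).
\ee
The only non-zero products are $n\cdot\ell=-1$ and $m\cdot\mb=1$. With $\pa=\pa_z$ and $\pb=\pa_{\zb}$ we have
\be\label{frame}
\pa n=m,\qquad \pa\mb=\ell,\qquad \pa m=\pa\ell=0 .
\ee
A dot denotes $\pa_u$. Fields are smooth and complex, and barred fields are independent of unbarred ones, so real data are a special case. We collect spins in series in a variable $q$ with finitely many positive powers, and $\Res$ denotes the coefficient of $q^{-1}$. We describe one chirality; the other follows by exchanging barred and unbarred quantities.

\subsection{YM field}

The radiative data are $A=A_z$ and $\Fb=\dot A_{\zb}$, and we take $\Fb$ to vanish at late times. The factor $-i$ of \cite{CN} is absorbed in the bracket. Let
\be
D=\pa+[A,\,\cdot\,],\qquad \D=D-q\,\pa_u .
\ee
A symmetry parameter is a polynomial $\alpha=\sum_j\alpha_jq^j$ for which $\D\alpha$ is independent of $q$. This means $\dot\alpha_j=D\alpha_{j+1}$ for $j\ge0$. The degree of $\alpha$ is its spin. The charge aspects $R=\sum_{j\geq0}R_jq^{-j-1}$ are the solution of
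\be\label{YMR}
\D R=-\pa_u\Fb,\qquad R_0=\Fb,
\ee
that vanishes at late times. In components, $\dot R_{j+1}=DR_j$. The transformation and its charge are \cite{Cresto,KMRS}
\be\label{YMsym}
\delta A=\D\alpha=D\alpha_0,\qquad \delta\Fb=\Res\,[R,\alpha],\qquad Q_{\rm YM}=\int du\,d^2z\,\langle\Fb,\delta A\rangle .
\ee
Spin zero gives the large gauge transformations.

If $A$ vanishes at early times, a parameter is fixed by its form there. We write $\delta^{\rm YM}_j[T]$ for the transformation with early-time parameter
\be\label{flat}
\sum_{i=0}^{j}\frac{u^i}{i!}\,\pa^iT\;q^{j-i},
\ee
where $T(z,\zb)$ is field independent. This transformation is in general of order $j+1$ in the fields.

The equations for $\alpha$, $R$, $\delta A$ and $\delta\Fb$ use only the bracket, $\pa_u$ and $\pa$. They therefore make sense in any Lie algebra on which $\pa_u$ and $\pa$ act as commuting derivations.

\subsection{Metric field}\label{sec:metric}

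Let $c=-\frac12C_{zz}$ and $\cb=-\frac12C_{\zb\zb}$, where $C_{zz}$ is the shear in the normalization of \cite{CN}. We also include the radiative data $\chi,\chib$ of a complex scalar, which combines the dilaton and the axion. We take $\dot\cb$ and $\chib$ to vanish at late times. Let
\be
L=\pa-q\,\pa_u+c\,\pa_q .
\ee
A symmetry parameter is a pair of polynomials $\tau=\sum_{s\ge-1}\tau_sq^{s+1}$ and $b$ for which $L\tau$ and $Lb+\ddot\chi\,\pa_q\tau$ are independent of $q$. The charge aspects $\rho=\sum_{j\ge0}\rho_jq^{-j-1}$ and $\psi=\sum_{j\ge0}\psi_jq^{-j-1}$ are the solution of
\be\label{GRR}
L\rho=-\dot\chib,\qquad L\psi+\ddot\chi\,\pa_q\rho=-\pa_u^3\cb,\qquad \rho_0=\chib,\qquad \psi_0=\ddot\cb,
\ee
that vanishes at late times. The transformation is
\begin{align}
\delta c&=\pa_u(L\tau), & \delta\dot\chi&=Lb+\ddot\chi\,\pa_q\tau,\label{GR1}\\
\delta\dot\cb&=\Res\,(\psi\,\pa_q\tau+\rho\,\pa_qb), & \delta\chib&=\pa_u\Res\,(\rho\,\pa_q\tau).\label{GR2}
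\end{align}
In appendix~\ref{app} we show, without using the DC, that it is generated by
\be\label{GRQ}
Q_{\rm grav}=\int du\,d^2z\,\big(\dot\cb\,\delta c-\chib\,\delta\dot\chi\big).
\ee

In components, the condition on $\tau$ and the variation of the shear read
\begin{align}
\dot\tau_s&=\pa\tau_{s+1}+(s+3)\,c\,\tau_{s+2},\\
\delta c&=\pa^2\tau_0+\tau_0\,\dot c+2\tau_1\pa c+3c\,\pa\tau_1+3c^2\tau_2 .\label{CFvar}
\end{align}
These are the equations of Cresto and Freidel \cite{CF}, whose shear is $-c$. Thus for $\chi=\chib=b=0$ we have the non-linear $w_{1+\infty}$ tower of pure gravity \cite{CF,KMRY}. The remaining terms extend it to the scalars.

If $c$ and $\chi$ vanish at early times, we write $\delta^{\rm grav}_s[T]$ for the spin $s$ transformation whose parameter there is
\be\label{flatgr}
\tau^0=\sum_{i=0}^{s+1}\frac{u^i}{i!}\,\pa^iT\;q^{s+1-i},\qquad b=0 .
\ee

\section{Self-dual symmetries at null infinity}\label{sec:ladder}

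In this section we find the null infinity limit of every level of the ladders of \cite{CN}. The two theories can be treated together. In each case the field is a scalar $\Phi$ obeying
\be\label{sd}
\pa_Z\pa_{\Zb}\Phi-\pa_U\pa_V\Phi+[\pa_U\Phi,\pa_{\Zb}\Phi]=0,
\ee
where for gravity $[F,G]=\frac12(\pa_{\Zb}F\,\pa_UG-\pa_UF\,\pa_{\Zb}G)$. We set $t=1/r$ and take $\Phi=t\,\hat\Phi$, with $\hat\Phi$ a formal power series in $t$. Its value $\Phi_\I$ at $t=0$ gives $A=\dot\Phi_\I$ or $C_{zz}=\ddot\Phi_\I$. Variations are formal series in $t$, allowed to have finitely many negative powers.

\subsection{The raising map in Bondi coordinates}

The ladder starts from a seed $f_0(V,Z)$ and is generated by the raising map
\be\label{raise}
\pa_Uf_{j+1}=\pa_Zf_j+[\pa_U\Phi,f_j],\qquad \pa_{\Zb}f_{j+1}=\pa_Vf_j+[\pa_{\Zb}\Phi,f_j].
\ee
Each step leaves a free function of $(V,Z)$. In the numbering of \cite{CN}, the level $N$ symmetry is $\delta_N\Phi=f_{d+1}$, where $d=N-1$ for YM and $d=N$ for gravity.

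As usual for recursion operators \cite{DM}, we form $f=\sum_jf_jw^{d-j}$. Then $\delta_N\Phi$ is the coefficient of $w^{-1}$, and \eqref{raise} becomes $L_1f=L_2f=0$ with
\be
L_1=\pa_Z-w\,\pa_U+[\pa_U\Phi,\,\cdot\,],\qquad L_2=\pa_V-w\,\pa_{\Zb}+[\pa_{\Zb}\Phi,\,\cdot\,].
\ee
These operators commute by \eqref{sd}.

We now trade $w$ for $q$ through
\be\label{wq}
w=q\,t-\zb .
\ee
This turns series in $1/w$ into series in $1/q$ of the same degree, and gives
\be
\delta_N\Phi=t\,\Res f .
\ee
In the variables $(t,u,z,\zb,q)$, the derivatives at fixed $w$ are
\be
\begin{aligned}
\pa_U&=\pa_u, & \pa_{\Zb}+z\pa_U&=t\pb+\pa_q,\\
\pa_Z&=t\pa-\zb\pa_u,\qquad & \pa_V+z\pa_Z&=-t^2\pa_t-\zb t\pb+w\pa_q .
\end{aligned}
\ee
The equations for $f$ are therefore $M_1f=M_2f=0$, with
\be\label{M}
\begin{aligned}
M_1&=t^{-1}L_1=\pa-q\,\pa_u+[\pa_u\hat\Phi,\,\cdot\,],\\
M_2&=-t^{-2}(L_2+zL_1)=\pa_t+q\,\pb-[\pb\hat\Phi,\,\cdot\,].
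\end{aligned}
\ee
For gravity the bracket is now $[F,G]=\frac12\big(\dot G\,(\pa_q+t\pb)F-\dot F\,(\pa_q+t\pb)G\big)$. From $L_1t=0$, $L_1z=t$ and $(L_2+zL_1)t=-t^2$ one finds $[M_1,M_2]=0$.

The point of \eqref{wq} is that $M_1$ and $M_2$ are regular at $t=0$. Moreover, at $t=0$ the operator $M_1$ equals $\D$ for YM and $L$ for gravity.

\subsection{Regular solutions}

We claim that for each integer $k$ and holomorphic $\Lambda(z)$ there is a solution
\be
f^{(k)}_\Lambda=\Lambda\,q^k+O(q^{k-1})
\ee
containing no negative powers of $t$. The only terms of \eqref{M} that raise the degree in $q$ are $-q\pa_u$ and $q\pb$, so $M_i(\Lambda q^k)=O(q^k)$. Suppose an approximate solution $f$ has $M_if=e_i\,q^j+O(q^{j-1})$. The $q^{j+1}$ term of $M_2M_1f=M_1M_2f$ gives $\pb e_1=-\dot e_2$. We can then solve $\dot g=e_1$ and $\pb g=-e_2$ by
\be
g=\int_0^u e_1\,du+g_0,\qquad \pb g_0=-e_2|_{u=0}.
\ee
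The last equation has a smooth solution at each order in $t$, by Dolbeault's lemma. Adding $g\,q^{j-1}$ to $f$ lowers the error by one order, and the claim follows by induction. The same step shows that any finite chain \eqref{raise} can be continued indefinitely.

Since $w$ commutes with $M_1$ and $M_2$,
\be\label{Fdk}
F_{d,k}[\Lambda]=(q\,t-\zb)^{d-k}f^{(k)}_\Lambda=r^k\Lambda\,w^d+O(w^{d-1})
\ee
is a solution with seed $r^k\Lambda(z)$. For $k\le d$ it is regular at $t=0$, where it has leading term $(-\zb)^{d-k}\Lambda\,q^k$. Hence $\delta_N\Phi=O(1/r)$.

To identify the limit, let $f_+$ be the polynomial part of $F_{d,k}$ at $t=0$. The polynomial part of the equation $M_1F_{d,k}=0$ at $t=0$ reads
\be
\D f_+=\pa_u\delta\Phi_\I\quad\text{(YM)},\qquad Lf_+=\pa_u\delta\Phi_\I\quad\text{(gravity)}.
\ee
So the limit is the transformation of section~\ref{sec:fields} with $\alpha=f_+$ or $\tau=-\frac12f_+$. Its spin is $s=k$ for YM and $s=k-1$ for gravity. For $s<0$ it leaves $A$ or $c$ unchanged.

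\subsection{Violation of the fall-offs}

Now let $k>d\geq-1$, and expand \eqref{Fdk} using
\be
(q\,t-\zb)^{d-k}=\sum_{i\ge0}\binom{d-k}{i}(-\zb)^i(q\,t)^{d-k-i}.
\ee
Only $i\le d+1$ contributes to the residue, and $i=d+1$ is the most singular term. Using $\binom{d-k}{d+1}=(-1)^{d+1}\binom{k}{d+1}$ we get
\be\label{div}
t\,\Res F_{d,k}[\Lambda]=\binom{k}{d+1}\,\zb^{\,d+1}\Lambda(z)\,r^k+O(r^{k-1}).
\ee
Since $k\ge d+1\geq 0$, this violates the fall-off.

We must still show that the free functions in \eqref{raise} cannot cancel such terms. Let $f$ be any solution of degree at most $d$. Its leading coefficient in $w$ is a series $\sum_k r^k\Lambda_{d,k}(z)$. Subtracting $\sum_kF_{d,k}[\Lambda_{d,k}]$ lowers the degree. The sum is well defined as $k\to-\infty$, because the coefficient of $q^j$ in $F_{d,k}$ is $O(t^{j-k})$. Repeating this gives
\be
f=\sum_{d'=-1}^{d}\sum_k F_{d',k}[\Lambda_{d',k}]+O(w^{-2}).
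\ee
Suppose some $\Lambda_{d',k}$ with $k>d'$ is non-zero, and let $K$ be the largest such $k$. By \eqref{div}, the coefficient of $r^K$ in $\delta_N\Phi$ is
\be
\sum_{d'<K}\binom{K}{d'+1}\zb^{\,d'+1}\Lambda_{d',K}(z).
\ee
This is a polynomial in $\zb$ with holomorphic coefficients that are not all zero, so it does not vanish. Thus $\delta_N\Phi=O(1/r)$ if and only if all terms with $k>d'$ are absent.

\subsection{Summary}

In both theories $d-k=N-1-s$, and we have shown the following.

\begin{theorem}\label{thm:ladder}
Take a non-zero seed $r^s\Lambda(z)$ in YM, or $-2r^{s+1}\Lambda(z)$ in gravity. The free functions in \eqref{raise} can be chosen so that $\delta_N\Phi=O(1/r)$ if and only if $s\le N-1$. For $0\le s\le N-1$, the choice \eqref{Fdk} has as its limit a spin $s$ transformation of section~\ref{sec:fields}, with top coefficient
\be
\alpha_s=(-\zb)^{N-1-s}\Lambda(z)\qquad\text{or}\qquad \tau_s=(-\zb)^{N-1-s}\Lambda(z).
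\ee
Every level $N$ symmetry that preserves the fall-off acts on the radiative data as a finite sum of such transformations, of levels at most $N$.
\end{theorem}

At null infinity the raising map is thus multiplication by $-\zb$, and each extra power of $r$ in the seed adds one unit of spin. The cases found in \cite{CN} are $(N,s)=(1,0)$, $(2,0)$ and $(2,1)$.

\section{Kinematic algebra at null infinity}\label{sec:kin}

\subsection{The bracket}

Let $a^\mu$ be a point of an auxiliary Minkowski space and $\nabla_\mu=\pa/\pa a^\mu$. For vector fields on this space define
\be\label{bracket}
\kin{\xi}{\zeta}^\mu=\xi\cdot\nabla\zeta^\mu-\zeta\cdot\nabla\xi^\mu+\tfrac12\big(\zeta_\nu\nabla^\mu\xi^\nu-\xi_\nu\nabla^\mu\zeta^\nu\big).
\ee
On plane waves $\epsilon_1e^{ik_1\cdot a}$ and $\epsilon_2e^{ik_2\cdot a}$ this is proportional to
\be
2(\epsilon_1\cdot k_2)\,\epsilon_2-2(\epsilon_2\cdot k_1)\,\epsilon_1+(\epsilon_1\cdot\epsilon_2)(k_1-k_2),
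\ee
which is the color-stripped YM cubic vertex. It is Lorentz covariant and treats the two helicities alike.

Call a function of $(u,z,\zb;a)$ \emph{admissible} if it depends on $a$ only through
\be
v=-a\cdot n,\qquad p=a\cdot m,
\ee
and is polynomial in $p$. On such functions $\nabla_\mu=-n_\mu\pa_v+m_\mu\pa_p$, so that
\be
\ell\cdot\nabla=\pa_v,\qquad \mb\cdot\nabla=\pa_p,\qquad n\cdot\nabla=m\cdot\nabla=0 .
\ee
We define $\K$ as the space of vector fields with admissible components and $\nabla\cdot\xi=0$, modulo gradients of admissible functions.

To see that $\K$ is a Lie algebra, write
\be
\xi=X^v\ell+X^p\mb-\beta_v\,n+\beta_p\,m ,
\ee
and regard $X$ as a vector field and $\beta$ as a one-form on the $(v,p)$ plane. Then $\nabla\cdot\xi=\operatorname{div}X$, and a gradient is a pair $(0,df)$. For $\xi=(X,\beta)$ and $\zeta=(Y,\gamma)$ we have $\xi\cdot\zeta=\beta(Y)+\gamma(X)$, and \eqref{bracket} becomes the Courant bracket
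\be
\kin{\xi}{\zeta}=\Big([X,Y],\ \mathcal L_X\gamma-\mathcal L_Y\beta-\tfrac12\,d\big(\gamma(X)-\beta(Y)\big)\Big).
\ee
By the Poincar\'e lemma, a class in $\K$ is the same as a pair $(X,B)$, where $B=\pa_v\beta_p-\pa_p\beta_v$. Since $X$ and $Y$ preserve area, the bracket of two classes is
\be\label{semi}
\kin{(X,B)}{(Y,B')}=\big([X,Y],\ X(B')-Y(B)\big).
\ee
This is the semidirect product of area-preserving vector fields with functions, so the Jacobi identity holds.

At fixed $a$ we have $\pa v=-p$ and $\pa p=0$. Hence $\pa$ and $\pa_u$ preserve admissibility, and they commute with $\nabla_\mu$. They therefore act on $\K$ as commuting derivations, and the YM equations of section~\ref{sec:fields} can be evaluated in $\K$. The component $n\cdot\xi$ is well defined on $\K$.

\subsection{Translation-invariant elements}

A translation by $a$ shifts $u$ by $v$, and it acts on the YM parameters by also shifting $q$ by $p$. We call a $\K$-valued series in $q$ \emph{translation invariant} if it depends on $u,v,q,p$ only through $u+v$ and $q+p$.

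For a series $F(u,z,\zb,q)$, let $\widehat F$ be its value at $(u+v,q+p)$, re-expanded at large $q$. Given two series $F$ and $B$, define
\be\label{iota}
\iota(F,B)=\widehat{F_u}\,\mb-\widehat{F_q}\,\ell-\widehat{\beta_u}\,n+\widehat{\beta_q}\,m,\qquad \pa_u\beta_q-\pa_q\beta_u=B,
\ee
where $F_u=\pa_uF$ and $F_q=\pa_qF$. The class does not depend on the choice of $\beta$. Every translation-invariant polynomial in $q$ has this form with $F$ and $B$ polynomial, because a divergence-free vector field on the plane has a Hamiltonian.

We need four properties of $\iota$. First, \eqref{semi} gives
\be\label{p1}
\kin{\iota(F,B)}{\iota(G,B')}=\iota\big(\{F,G\},\ \{F,B'\}-\{G,B\}\big),
\ee
with $\{F,G\}=F_uG_q-F_qG_u$. Second, $\iota$ commutes with $\pa_u$ and with $\Res$, the latter because a shift of $q$ does not change residues.

Third, $\iota$ commutes with $L_0=\pa-q\pa_u$:
\be\label{p2}
L_0\,\iota(F,B)=\iota(L_0F,L_0B).
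\ee
Indeed, $\pa v=-p$ implies $L_0\widehat F=\widehat{L_0F}$. Using \eqref{frame} and omitting hats, $L_0$ acts on \eqref{iota} as
\be
(L_0F_u)\,\mb-(L_0F_q-F_u)\,\ell-(L_0\beta_u)\,n+(L_0\beta_q-\beta_u)\,m .
\ee
Since $\pa_qL_0=L_0\pa_q-\pa_u$, the first two terms are $(L_0F)_u\mb-(L_0F)_q\ell$. For the same reason $\pa_u(L_0\beta_q-\beta_u)-\pa_q(L_0\beta_u)=L_0B$. This proves \eqref{p2}.

Fourth, $n\cdot\iota(F,B)=\widehat{F_q}$. It follows that $\iota(F,B)$ is independent of $q$ and orthogonal to $n$ if and only if $F$ and $B$ are both independent of $q$.

\section{Color to kinematics map beyond the self-dual sector}\label{sec:dc}

\subsection{The replacement rules}

Our rules are
\be\label{rules}
[\ ,\ ]\to\kin{\ }{\ },\qquad A_z\to c\,\mb+\chi\,m,\qquad A_{\zb}\to\cb\,m+\chib\,\mb,
\ee
with the gravitational data evaluated at $u-a\cdot n$. The vectors $m$ and $\mb$ are the two polarizations of the second gluon, so the four terms are the four states of the product of two gluons. The rules are unchanged when the chiralities are exchanged. In terms of \eqref{iota},
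\be\label{dict}
A=\iota(h,\dot\chi),\qquad \Fb=\iota(\chib,\ddot\cb),\qquad\text{where }\dot h=c .
\ee

On self-dual data this is the limit of the dictionary of \cite{MO,CN}. There $A_z=r\,\pa_U\Phi$ is mapped to the vector field $r\,[\pa_U\Phi,\,\cdot\,]$, which tends to $-\frac12C_{zz}(z\pa_U+\pa_{\Zb})=c\,\mb$.

Combining \eqref{p1}, \eqref{p2} and \eqref{dict} gives the identity from which the DC follows:
\be\label{key}
\D\,\iota(F,B)=\iota\big(LF,\ LB+\ddot\chi\,\pa_qF\big).
\ee

\subsection{Symmetries of arbitrary spin}

\paragraph{Parameters.} Let $\alpha=\iota(\tau,b)$ be a translation-invariant polynomial. By \eqref{key} and the fourth property of $\iota$, the element $\D\alpha$ is independent of $q$ and orthogonal to $n$ exactly when $(\tau,b)$ is a gravitational parameter. In that case
\be
\delta A=\iota\big(L\tau,\ Lb+\ddot\chi\,\pa_q\tau\big)=\delta c\;\mb+\delta\chi\;m ,
\ee
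with $\delta c$ and $\delta\dot\chi$ given by \eqref{GR1}.

\paragraph{Charge aspects.} By \eqref{GRR} and \eqref{key}, the series $\iota(\rho,\psi)$ satisfies \eqref{YMR}. It has leading term $\Fb/q$, and at each $a$ it vanishes at late times. These conditions fix $R$ order by order, so
\be
R=\iota(\rho,\psi).
\ee

\paragraph{The opposite helicity.} Residues of $q$-derivatives vanish, so $\Res\{F,G\}=\pa_u\Res(F\,\pa_qG)$. Then \eqref{p1} gives
\be
\delta\Fb=\Res\,\kin{R}{\alpha}=\iota\Big(\pa_u\Res(\rho\,\pa_q\tau),\ \pa_u\Res(\psi\,\pa_q\tau+\rho\,\pa_qb)\Big).
\ee
This is the variation of $\Fb=\iota(\chib,\ddot\cb)$ under \eqref{GR2}. It determines $\delta\chib$ and $\delta\dot\cb$ uniquely, since both vanish at late times.

\paragraph{Charges.} We replace the invariant form $\langle\ ,\ \rangle$ by the Minkowski product at $a=0$, using the representatives \eqref{rules}. The integrand of $Q_{\rm YM}$ becomes $\dot\cb\,\delta c+\dot\chib\,\delta\chi$. With $\delta\chi$ taken to vanish on the initial cut of the integral, an integration by parts gives \eqref{GRQ}.

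\paragraph{Algebra.} Varying $\delta_{\alpha'}A=\D\alpha'$ and antisymmetrizing shows that the commutator of two YM transformations has parameter $[\alpha,\alpha']+\delta_\alpha\alpha'-\delta_{\alpha'}\alpha$. By \eqref{p1}, and because $\iota$ is field independent, its DC is
\be\label{alg}
\Big(\{\tau,\tau'\}+\delta\tau'-\delta'\tau,\ \ \{\tau,b'\}-\{\tau',b\}+\delta b'-\delta' b\Big).
\ee
The first entry is the $w_{1+\infty}$ bracket of \cite{CF,KMRY}, up to a sign convention.

\paragraph{Single copy parameters.} Suppose $c$ and $\chi$ vanish at early times, and let $(\tau,b)$ be the parameter of $\delta^{\rm grav}_s[T]$. At early times $\alpha=\iota(\tau^0,0)$, which is a field-independent YM parameter for $A=0$. Such a parameter is a sum of terms \eqref{flat}, whose functions $T_j$ are its coefficients at $u=0$. From \eqref{flatgr} and \eqref{iota},
\be\label{Tj}
T_j=\pa_vH_j\;\mb-\pa_pH_j\;\ell,\qquad H_j=\sum_{i=0}^{s+1-j}\binom{s+1-i}{j}\frac{v^i}{i!}\;p^{\,s+1-i-j}\,\pa^iT ,
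\ee
for $j=0,\dots,s$. Each $T_j$ is a homogeneous polynomial of degree $s-j$ in $a$. The YM equations determine $\alpha$ at all later times from these data, so no gravitational equation has to be solved in order to use the map.

\subsection{Supertranslations}

For $s=0$ and an arbitrary function $T=f(z,\zb)$, \eqref{Tj} gives the single parameter
\be
T_0=\pa f\;\mb-f\,\ell .
\ee
This is a large gauge transformation whose color is an angle-dependent translation. We have $\pa T_0=\pa^2f\,\mb$, and $\kin{\xi}{T_0}=f\,\dot\xi$ in $\K$ for $\xi=A$ or $\Fb$. So $\delta A=DT_0$ and $\delta\Fb=[\Fb,T_0]$ become
\be
\delta C_{zz}=-2\pa^2f+f\,\dot C_{zz},\qquad \delta\dot C_{\zb\zb}=f\,\ddot C_{\zb\zb},
\ee
with the scalars shifted in $u$ in the same way. These are the full supertranslations, with no holomorphicity condition on $f$.

\subsection{Superrotations}

Take $s=1$ and $T=\frac12Y(z,\zb)$, and set the scalars to zero. We write $Y'=\pa Y$ and $\hat u=u+v$. Solving $\dot\alpha_0=D\alpha_1$ with the data \eqref{Tj} gives
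\be
\alpha_1=\tfrac12Y'\mb-Y\ell,\qquad \alpha_0=\big(\tfrac12Y'p+\tfrac12\hat uY''+Yc\big)\mb-\big(Yp+\tfrac12\hat uY'\big)\ell .
\ee
In $D\alpha_0$ the $\ell$ component and the dependence on $p$ cancel. What remains is
\be
\delta C_{zz}=-u\,Y'''+\big(Y\pa+\tfrac12uY'\pa_u+\tfrac32Y'\big)C_{zz}.
\ee
The quadratic term of the YM transformation has become $\kin{c\,\mb}{Yc\,\mb}=0$. This accounts for its disappearance under the DC, which was noticed in \cite{CN}.

The opposite helicity shows why the full vertex is needed. Multiply the last term of \eqref{bracket} by a constant $\kappa$, and work at $c=0$. Then $R_0=\dot\cb\,m$ and $R_1=(\pa\cb-p\,\dot\cb)\,m$, with $\cb$ normalized to vanish at late times. The first two terms of the bracket contribute
\be
\big(Y\pa+\tfrac12\hat uY'\pa_u+\tfrac12Y'\big)\dot\cb\;m
\ee
to $\kin{R_0}{\alpha_0}+\kin{R_1}{\alpha_1}$. Up to gradients, the last term contributes $-\kappa\,\dot\cb\,\nabla(m\cdot\alpha_0)$, which equals $-\frac{\kappa}{2}Y'\dot\cb\,m$ in $\K$. Hence
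\be
\delta\dot C_{\zb\zb}=\Big(Y\pa+\tfrac12uY'\pa_u+\tfrac{1-\kappa}{2}\,Y'\Big)\dot C_{\zb\zb}.
\ee
The news has the correct weight only for $\kappa=1$. The Lie bracket of vector fields, $\kappa=0$, is enough for self-dual data but fails here.

Adding the transformations of the other chirality gives the action on the news of all superrotations \cite{BT}, including the non-holomorphic ones of \cite{CL}.

\subsection{Summary}

We have established the following.

\begin{theorem}\label{thm:dc}
Take any radiative data as in section~\ref{sec:metric}, and apply the rules \eqref{rules} to the YM equations \eqref{YMR} and \eqref{YMsym}.
\begin{enumerate}
\item The translation-invariant YM parameters with $n\cdot\delta A=0$ are precisely the elements $\iota(\tau,b)$ with $(\tau,b)$ a gravitational parameter.
\item For each of them, the YM charge aspects, the variations of both helicities and the charge become \eqref{GRR}, \eqref{GR1}, \eqref{GR2} and \eqref{GRQ}. The bracket of parameters becomes \eqref{alg}.
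\item If $c$ and $\chi$ vanish at early times, then for every $s\ge0$ and smooth $T(z,\zb)$,
\be
\sum_{j=0}^{s}\delta^{\rm YM}_j[T_j]\ \xrightarrow{\ \rm DC\ }\ \delta^{\rm grav}_s[T],
\ee
with the field-independent $T_j$ of \eqref{Tj}.
\end{enumerate}
These statements are exact in the fields. The same rules \eqref{rules} give the corresponding statements for the other chirality.
\end{theorem}

By Theorem~\ref{thm:ladder}, this includes the limit of every level of the self-dual gravitational ladder.

\emph{Comment:} The identity \eqref{key} does not involve boundary conditions, so it also maps the evolution equations for arbitrary Coulombic data. The YM equation $\dot R_{j+1}=DR_j$ becomes
\be
\dot\psi_{j+1}=\pa\psi_j-j\,\big(c\,\psi_{j-1}+\ddot\chi\,\rho_{j-1}\big).
\ee
Without scalars and for $j\le3$, these are the exact asymptotic Bianchi identities of general relativity, with $\psi_j$ proportional to the Weyl scalar $\Psi^0_{4-j}$ \cite{FPR,CF}. The case $j=1$ contains the Bondi mass loss formula.

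\section{Discussion}\label{sec:disc}

We have given a DC for the higher spin asymptotic symmetries on the full radiative phase space. In the self-dual bulk, the YM vertex reduces to a Lie bracket because all \emph{polarizations} lie in a null plane, which selects one helicity. At null infinity it does so because all \emph{momenta} lie in a null plane, which leaves the helicities free. This is what removes the self-duality condition.

The result has three limits. First, it concerns transformations of the radiative data, in a flat conformal frame. We have not constructed a local bulk extension outside the self-dual sector, and we do not claim that the higher spin charges commute with the full $S$-matrix.

Second, the two chiralities share the rules \eqref{rules} but use different null planes, spanned by $(n,m)$ and $(n,\mb)$. Every generator of either tower is a double copy. A commutator between the towers, however, involves both planes, where our proof of the Jacobi identity does not apply. It would be interesting to see whether the quartic YM vertex controls these mixed brackets, which have been studied in \cite{PS}.

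Third, Theorem~\ref{thm:ladder} is a statement about formal expansions in $1/r$ without logarithms. Polyhomogeneous expansions would require a separate analysis.

\appendix
\section{Generators of the transformations}\label{app}

We show that \eqref{GRQ} generates \eqref{GR1} and \eqref{GR2} with respect to the symplectic potential
\be
\Theta=\int du\,d^2z\,\big(\dot\cb\,\Delta c-\chib\,\Delta\dot\chi\big),
\ee
where $\Delta$ is a variation of the data. Integrals run over $u>u_0$, and $(\tau,b)$ is held fixed on the cut $u_0$. The data or the parameters are taken to have compact support in $z$.

The charge is linear in the momenta $\dot\cb$ and $-\chib$, so it generates \eqref{GR1}. It remains to vary $c$ and $\dot\chi$, which we do with compact support in $u>u_0$. Then $\Delta\tau$ and $\Delta b$ vanish near $u_0$, while $\rho$ and $\psi$ vanish at late times, so there are no boundary terms.

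Write $\langle F\rangle=\int du\,d^2z\,\Res F$. The operator $L$ is divergence free, so it is antisymmetric under this integral. Since $L\tau$ and $\delta\dot\chi$ are independent of $q$, an integration by parts in $u$ gives
\be
\Delta Q_{\rm grav}=-\big\langle\psi\,\Delta(L\tau)\big\rangle-\big\langle\rho\,\Delta(Lb+\ddot\chi\,\pa_q\tau)\big\rangle .
\ee
We move $L$ onto $\psi$ and $\rho$ and use \eqref{GRR}. The sources there are independent of $q$, so their products with polynomials have no residue. This leaves
\begin{align}
\big\langle\psi\,\Delta(L\tau)\big\rangle&=\big\langle\Delta c\;\psi\,\pa_q\tau+\ddot\chi\,\pa_q\rho\,\Delta\tau\big\rangle,\\
\big\langle\rho\,\Delta(Lb+\ddot\chi\,\pa_q\tau)\big\rangle&=\big\langle\Delta c\;\rho\,\pa_qb+\Delta\ddot\chi\;\rho\,\pa_q\tau+\ddot\chi\,\rho\,\pa_q\Delta\tau\big\rangle .
\end{align}
The terms containing $\Delta\tau$ add up to a $q$-derivative and drop out. Therefore
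\be
\Delta Q_{\rm grav}=-\int du\,d^2z\,\big(\delta\dot\cb\;\Delta c-\delta\chib\;\Delta\dot\chi\big),
\ee
with $\delta\dot\cb$ and $\delta\chib$ as in \eqref{GR2}. These are the remaining Hamilton equations.

For YM the same steps give
\be
\Delta Q_{\rm YM}=\int du\,d^2z\,\Res\,\langle R,[\Delta A,\alpha]\rangle=-\int du\,d^2z\,\big\langle\Res\,[R,\alpha],\Delta A\big\rangle,
\ee
in agreement with \eqref{YMsym}.

\end{document}
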